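\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\om}{\omega}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\title{How many singular values of a Fourier submatrix\\ exceed a given threshold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $q$ consecutive columns of the $N\times N$ discrete Fourier matrix, and any set of $p$ rows, forming $r$ runs of consecutive indices. We prove that the number of singular values of this submatrix above any threshold equals
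\[
(\text{the mass given to the rows by a constrained equilibrium measure})\;+\;\bigO(r),
\]
with an absolute implied constant. There is no restriction on the sizes, the rows or the threshold, so a single formula covers the plunge region and both exponential tails. The order of the error is optimal. For a contiguous submatrix the mass is an area cut out by a level curve of $(\cos\theta-\cos\frac{\pi p}{N})(\cos\xi-\cos\frac{\pi q}{N})$. Its numerical rank is thus determined at every tolerance to within an absolute constant. We also show that contiguous rows give the lowest numerical rank at every tolerance below $1/\sqrt2$, up to the same error, and that the counting law holds for multiband prolate matrices. The proof uses neither a commuting operator nor asymptotic analysis. It cuts the unit disk along $\bigO(r)$ level curves of a rational interpolant and applies Green's formula.
\end{abstract}

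\section{Introduction and main results}

Let $F$ be the $N\times N$ matrix with entries $F_{jk}=e^{2\pi ijk/N}$, indices being read modulo $N$. Throughout, $A$ is the submatrix formed by a set $P$ of $p$ rows and by $q$ cyclically consecutive columns, where $0<p,q<N$. The set $P$ is arbitrary. We write $r$ for the number of its \emph{runs}, meaning maximal blocks of cyclically consecutive indices, and call $A$ \emph{contiguous} if $r=1$. We put $\al=p/N$ and $\bt=q/N$.

The singular values $\sigma_1\ge\sigma_2\ge\cdots$ of $A$ lie in $[0,\sqrt N]$. When $r$ is small, about $pq/N$ of them are close to $\sqrt N$. After a short ``plunge'', the others decay to exponentially small levels. Barnett \cite{barnett} proved exponential lower bounds on the condition number of contiguous submatrices and asked for the true rate. His question is one part of a larger gap, noted in \cite{adcock,zhu}: the discrete Fourier matrix has no counterpart of Slepian's analysis \cite{slepian} of the whole spectrum of the prolate matrix.

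In computations, what usually matters is the number of singular values above a tolerance $\epsilon$:
\begin{enumerate}
\item In Fourier extension from a uniform grid, on one interval or several, it is the number of modes kept by a truncated singular value decomposition \cite{adcock}.
\item In super-resolution of sources lying in $r$ clumps on a grid, it is the number of independent combinations of amplitudes that are visible at noise level $\epsilon$.
\item In fast transforms that compress blocks of $F$, it is the rank of a block \cite{edelman}.
\end{enumerate}
We determine this number, for all tolerances and all row sets, with an error of optimal order.

\subsection{Results}

It is convenient to index thresholds by $\tau\in\R$, and to set
\[
n(\tau):=\#\Bigl\{j:\ \sigma_j^2>\frac{N}{1+e^{-2\tau}}\Bigr\}.
\]
The $\epsilon$-rank of $A/\sqrt N$, that is, its number of singular values above $\epsilon$, is then $n(\tau)$ with $\tau=\log(\epsilon/\sqrt{1-\epsilon^2})$.

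Let $\T=\R/N\Z$, and let $\cP\subset\T$ be the union of the unit intervals centered at the points of $P$. Thus $\cP$ consists of $r$ intervals. Put $\ell(x)=\log|2\sin(\pi x/N)|$. Among all densities $\mu$ on $\T$ with
\[
0\le\mu\le1,\qquad \int_\T\mu=q,
\]
there is exactly one that minimizes
\begin{equation}\label{energy}
-\iint \ell(x-t)\,\mu(x)\mu(t)\,dx\,dt+2\tau\int_{\cP}\mu .
\end{equation}
We call it the \emph{equilibrium density}, and define $\cN(\tau):=\int_\cP\mu$. By scaling, $\cN(\tau)/N$ depends only on $\cP/N$, $\bt$ and $\tau/N$.

\begin{thm}\label{t:main}
There is an absolute constant $C$ such that, for all $N$, $P$, $q$ and all $\tau\in\R$,
\[
|n(\tau)-\cN(\tau)|\le Cr .
\]
\end{thm}

The order of the error cannot be improved. If $P$ is invariant under translation by $N/r$, and $r$ divides $q$, then $A^*A$ is a direct sum of $r$ equal blocks. Every jump of $n$ is then at least $r$, whereas $\cN$ is continuous.

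For contiguous submatrices $\cN$ is explicit. Put $a=\pi\al$, $b=\pi\bt$, and
\begin{align*}
E_-&=-\min\{(1-\cos a)(1+\cos b),\ (1+\cos a)(1-\cos b)\},\\
E_+&=\phantom{-}\min\{(1-\cos a)(1-\cos b),\ (1+\cos a)(1+\cos b)\}.
\end{align*}
For $E_-\le E\le E_+$ define
\begin{align*}
R(E)&=\frac1{\pi^2}\,\mathrm{area}\bigl\{(\theta,\xi)\in[0,a]\times[0,\pi]:\ (\cos\theta-\cos a)(\cos\xi-\cos b)>E\bigr\},\\
T(E)&=\frac{\sgn E}{2\pi}\int_0^\pi\arccosh\max\Bigl\{1,\ \Bigl|\cos b+\frac{E}{\cos\theta-\cos a}\Bigr|\Bigr\}\,d\theta .
\end{align*}
Both functions are continuous. The function $T$ is strictly increasing, and $R$ decreases strictly from $\min(\al,\bt)$ to $\max(0,\al+\bt-1)$.

\begin{thm}\label{t:contig}
If $A$ is contiguous, then $\cN(NT(E))=NR(E)$ for $E_-\le E\le E_+$, and $\cN$ is constant to the left of $NT(E_-)$ and to the right of $NT(E_+)$. Consequently
\[
\bigl|n(NT(E))-NR(E)\bigr|\le C .
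\]
\end{thm}

In other words, the points $\bigl(j,\ \log(\sigma_j/\sqrt{N-\sigma_j^2})\bigr)$ follow the curve $N\cdot(R(E),T(E))$, up to a shift of the index $j$ by an absolute constant. Our third result says that no other row set has a much lower numerical rank.

\begin{thm}\label{t:extremal}
Let $n^\#$ be the counting function of a contiguous $p\times q$ submatrix. For every set $P$ of $p$ rows in $r$ runs,
\[
n(\tau)\ge n^\#(\tau)-2Cr\quad\text{if }\tau\le0,\qquad\qquad n(\tau)\le n^\#(\tau)+2Cr\quad\text{if }\tau\ge0 .
\]
\end{thm}

Since $C$ does not depend on $N$, we may also let $N\to\infty$ with $q$ fixed.

\begin{cor}\label{c:prolate}
Let $S\subset\R/\Z$ be a union of $r$ intervals, and consider the $q\times q$ multiband prolate matrix with entries $\int_Se^{2\pi i(j-k)t}dt$. Its number of eigenvalues above $1/(1+e^{-2\tau})$ is within $Cr$ of $\mu(S)$, where $\mu$ minimizes
\[
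-\iint\log|2\sin\pi(s-t)|\,d\mu(s)\,d\mu(t)+2\tau\mu(S)
\]
among positive measures of mass $q$ on $\R/\Z$.
\end{cor}

\subsection{Relation to prior work}

Earlier results each describe one part of the spectrum.

1) \emph{The smallest singular value.} Exponential ill-conditioning was proved by Moitra \cite{moitra}, and with explicit rates by Barnett \cite{barnett}. Shah and Urschel \cite{shah} recently found the exact rate for square contiguous submatrices. They also showed that it bounds the rate of any square submatrix with consecutive columns.

2) \emph{The plunge.} The leading term $pq/N$ appears in Edelman, McCorquodale and Toledo \cite{edelman}. Zhu et al.\ \cite{zhu} bounded the width of the plunge for contiguous submatrices by $\bigO(\log N\log(1/\epsilon))$. Bounds on the width are given in \cite{karnik} for the prolate matrix and in \cite{gomez} for multiband prolate matrices. For continuous time--frequency limiting operators, Landau \cite{landau} located the count at the single threshold $1/2$ with a bounded error. Landau and Widom \cite{landauwidom} found the logarithmic second term at a fixed threshold, with error $o(\log)$. Recent estimates for the continuous operators allow the threshold to vary \cite{kulikov,kulikovlarsen,azimifard}. Theorem~\ref{t:main} has an error of Landau's type, but at every threshold.

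3) \emph{The tails.} For one band, Slepian \cite{slepian} derived asymptotics of the exponentially small eigenvalues from a commuting differential operator; see also \cite{bonami}. Contiguous Fourier submatrices have a commuting tridiagonal matrix \cite{grunbaum}. No such tool is available for a general row set.

We know of no earlier count with bounded error at all thresholds for Fourier submatrices, or for more than one band.

Several of our tools are classical. Equilibrium problems with an upper constraint go back to Rakhmanov \cite{rakhmanov} and to Dragnev and Saff \cite{dragnev}. Together with particle--hole duality, they underlie the theory of discrete orthogonal polynomials \cite{bkmm}, which was applied to Fourier extension in \cite{geronimo}. A step-shaped external field occurs in work on Toeplitz determinants \cite{charlier}. Our function $f$ below is a para-orthogonal polynomial \cite{jones} for a weight that changes sign.

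\subsection{Overview of proof methods}

For $\tau>0$, the number $n(\tau)$ counts the positive eigenvalues of a Hermitian form on trigonometric polynomials. Its weight is $1$ on $P$ and $-e^{2\tau}$ off $P$. We interpolate this weight at the $N$ grid points by a rational function $\chi$ with a zero of order $q$ at the center of the disk. Sign changes force all but $\bigO(r)$ of the zeros and poles of $\chi$ in the punctured plane onto the circle, and the poles in $\cP$ count $n(\tau)$.

We then show that these poles nearly solve the equilibrium problem. The obvious candidate for their potential is $-\frac12\log|\chi|$. It oscillates with amplitude of order one, and merely bounding this oscillation would cost an error of order $r\log N$. We remove it exactly, by subtracting functions such as $\log|1-\chi|$ in suitable sectors of the disk. The sectors are bounded by level curves of a M\"obius transform of $\chi$, and each curve costs $\bigO(1)$ in Green's formula. Finally, testing against condenser potentials compares this approximate solution with the true one.

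Section~\ref{s:pot} collects the potential theory. Section~\ref{s:main} proves Theorem~\ref{t:main}, and Section~\ref{s:cons} proves the other results. Section~\ref{s:disc} discusses limiting cases and open problems. Implied constants are absolute unless we say otherwise.

\section{The equilibrium density and condensers}\label{s:pot}

We regard $\T$ as the boundary of the half-cylinder $\{z=x+iy:\ y\ge0\}/N\Z$. The map $Z=e^{2\pi iz/N}$ identifies this with the punctured closed unit disk, and we speak of the \emph{disk} and its \emph{center} in either coordinate. A function $\om$ on $\T$ is identified with its harmonic extension, and $L\om:=-\partial_y\om|_{y=0}$. The operator $L$ is self-adjoint and multiplies $e^{2\pi ikx/N}$ by $2\pi|k|/N$. Moreover
\begin{equation}\label{Lkernel}
L\om(x)=\frac{\pi}{N^2}\,\mathrm{p.v.}\!\int_\T\frac{\om(x)-\om(t)}{\sin^2(\pi(x-t)/N)}\,dt,
\qquad L\ell=\pi\Bigl(\frac1N-\delta_0\Bigr).
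\end{equation}
Statements about densities hold almost everywhere.

\begin{lem}\label{l:eq}
The minimizer of \eqref{energy} exists and is unique, and $\cN$ is continuous and nonincreasing. An admissible $\mu$ is the minimizer if and only if, for some constant $c$, the function $v=c+\ell*\mu$ satisfies
\begin{equation}\label{var}
\mu=1\ \text{ where }v>\tau1_\cP,\qquad \mu=0\ \text{ where }v<\tau1_\cP .
\end{equation}
If $\tau>0$, put $B=\{v=\tau\}\cap\overline{\cP}$ and $B^*=\{v=0\}\cap\overline{\cP^c}$. Then:
\begin{enumerate}
\item[(a)] $Lv=\pi(\bt-\mu)$ and $0\le v\le\tau$;
\item[(b)] $B$ and $B^*$ each consist of at most $r$ intervals, with $\mu=0$ on $\cP\setminus B$ and $\mu=1$ on $\cP^c\setminus B^*$;
\item[(c)] $\mu$ is concave on each interval of $B$, and $1-\mu$ is concave on each interval of $B^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic part of \eqref{energy} is $\sum_{k\ne0}|\hat\mu(k)|^2/(2|k|)$. It is strictly convex and weak-$*$ continuous on the compact admissible set. This gives existence, uniqueness and continuity in $\tau$. Monotonicity follows by adding the minimality inequalities for two values of $\tau$. By convexity, $\mu$ is the minimizer exactly when it minimizes the linear functional $\mu'\mapsto\int(\tau1_\cP-\ell*\mu)\mu'$, which is the condition \eqref{var}.

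The function $v$ is continuous, and \eqref{Lkernel} gives $Lv=\pi(\bt-\mu)$. By \eqref{Lkernel} we also have $\int(v-\tau)_+Lv\ge0$. Since $Lv=\pi(\bt-1)<0$ where $v>\tau$, it follows that $v\le\tau$. Similarly $v\ge0$.

Suppose that $v<\tau$ on an open interval of $\cP$, and that $v=\tau$ at both its ends. Then $\mu=0$ there. As $\ell$ is concave on $(0,N)$, the function $v$ is concave on this interval, which is a contradiction. So $B$ meets each component of $\overline\cP$ in a connected set. In the interior of $B$, formula \eqref{Lkernel} reads
\[
\mu(x)=\bt-\frac1{N^2}\int_{\T\setminus B}\frac{\tau-v(t)}{\sin^2(\pi(x-t)/N)}\,dt,
\]
and this is concave in $x$. The claims about $B^*$ follow from the symmetry $(\cP,\bt,\mu,v)\mapsto(\cP^c,1-\bt,1-\mu,\tau-v)$.
\end{proof}

Our test functions are the following \emph{condenser potentials}. When we apply the next lemma, isolated points of $K_0$ and $K_1$ are discarded.

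\begin{lem}\label{l:cond}
Let $K_0,K_1\subset\T$ be disjoint unions of closed intervals, with $k$ intervals in all. There is an absolutely continuous $\om:\T\to[0,1]$, equal to $0$ on $K_0$ and to $1$ on $K_1$, such that:
\begin{enumerate}
\item[(a)] $L\om\ge0$ on $K_1$, $L\om\le0$ on $K_0$, and $L\om=0$ elsewhere;
\item[(b)] $\om'$ and $L\om$ lie in $L^{3/2}(\T)$, and $\int|\om'|=\bigO(k)$;
\item[(c)] $\capa:=\int_{K_1}L\om=-\int_{K_0}L\om$ is at most $\iint|\nabla\varphi|^2$, for every Lipschitz function $\varphi$ on the disk that equals $0$ on $K_0$ and $1$ on $K_1$.
\end{enumerate}
\end{lem}

\begin{proof}
If either set is empty, take $\om$ constant. Otherwise let $\om$ be the harmonic measure of $K_1$ in the $Z$-sphere slit along $K_0\cup K_1$. Then (a) follows from reflection symmetry and the maximum principle, and (c) is Dirichlet's principle. The function $(\partial_z\om)^2$ is real on $\T$, so it is rational in $Z$. Its only poles are simple and lie at the $2k$ endpoints, so it has at most $2k$ zeros. Hence $\om$ has $\bigO(k)$ monotone pieces on $\T$, and its gradient has only inverse square root singularities.
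\end{proof}

\section{Proof of the counting law (Theorem~\ref{t:main})}\label{s:main}

Write
\[
\|\om\|:=r\max|\om|+\int_\T|\om'| .
\]
The next proposition extracts from $A$ an approximate solution $(\nu,V)$ of the equilibrium problem. It should be compared with Lemma~\ref{l:eq}.

\begin{pro}\label{p:approx}
For all but finitely many $\tau>0$ there are a function $\nu:\T\to\{0,1\}$, a continuous function $V$ on $\T$, and disjoint sets $I\subset\cP$ and $I^*\subset\cP^c$, each a union of at most $r$ closed intervals, such that:
\begin{enumerate}
\item[(a)] $\int_\cP\nu=n(\tau)+\bigO(r)$;
\item[(b)] $\int_{\cP\setminus I}\nu+\int_{\cP^c\setminus I^*}(1-\nu)=\bigO(r)$;
\item[(c)] $V=\tau$ on $I$, $V=0$ on $I^*$, and $-1\le V\le\tau+1$ everywhere;
\item[(d)] $\int V\,L\om=\pi\int(\bt-\nu)\,\om+\bigO(\|\om\|)$ for every real trigonometric polynomial $\om$.
\end{enumerate}
\end{pro}

We first deduce the theorem, and prove the proposition in the three subsections that follow.

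\begin{proof}[Proof of Theorem~\ref{t:main}]
Replacing $(P,\tau)$ by $(P^c,-\tau)$ replaces $\cN$ by $q-\cN$. It replaces $n$ by $q-n$, except at finitely many $\tau$. Since $n$ is monotone and $\cN$ is continuous, it suffices to treat the values of $\tau$ in Proposition~\ref{p:approx}. By (a), we must show that $\int_\cP(\mu-\nu)=\bigO(r)$.

By Fej\'er approximation, (d) holds for condenser potentials. Subtracting Lemma~\ref{l:eq}(a) gives, for any condenser with $\bigO(r)$ intervals,
\begin{equation}\label{test}
\pi\int(\mu-\nu)\,\om=\int(V-v)\,L\om+\bigO(r).
\end{equation}
We shall also use the identity
\begin{equation}\label{split}
\int_\cP(\mu-\nu)=\int(\mu-\nu)\,\om+\int_\cP(1-\om)(\mu-\nu)+\int_{\cP^c}\om\,(\nu-\mu).
\end{equation}

\emph{Step 1: the lower bound.} Take $K_1=I$ and $K_0=I^*$. On $I$ we have $V-v=\tau-v\ge0$, and on $I^*$ we have $V-v=-v\le0$. So $(V-v)L\om\ge0$, and by \eqref{test} the first term on the right of \eqref{split} is at least $-\bigO(r)$. The other two terms are at least $-\int_{\cP\setminus I}\nu$ and $-\int_{\cP^c\setminus I^*}(1-\nu)$. By (b), $\int_\cP(\mu-\nu)\ge-\bigO(r)$.

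\emph{Step 2: the equilibrium density also obeys (b).} We claim that
\begin{equation}\label{mub}
\int_{\cP\setminus I}\mu+\int_{\cP^c\setminus I^*}(1-\mu)=\bigO(r).
\end{equation}
The interior of $B\setminus I$ consists of at most $2r$ intervals $J$. Let $K_1$ be the union of their closed middle thirds, and let $K_0=I\cup B^*$. A concave function has at least a third of its integral on the middle third of an interval. So Lemma~\ref{l:eq} gives $\int_{K_1}\mu\ge\frac13\int_{\cP\setminus I}\mu$.

In each square $J\times[0,|J|]$, place a rescaled copy of one fixed bump, equal to $1$ on the middle third of the base and to $0$ on the other three sides. Dirichlet energy is scale invariant, so Lemma~\ref{l:cond}(c) gives $\capa=\bigO(r)$. By (c) of the proposition, $V-v\le1$ on $K_1$ and $V-v\ge-1$ on $K_0$. Thus $\int(V-v)L\om\le2\capa$, and \eqref{test} gives
\[
\int(\mu-\nu)\,\om\le\bigO(r).
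\]
On the other hand, $\om=0$ on $I\cup B^*$, and $\mu=1\ge\nu$ on $\cP^c\setminus B^*$. Hence
\[
\int(\mu-\nu)\,\om\ \ge\ \int_{K_1}\mu-\int_{\cP\setminus I}\nu\ \ge\ \frac13\int_{\cP\setminus I}\mu-\bigO(r).
\]
This bounds the first integral in \eqref{mub}. The second is bounded in the same way, after replacing $(\cP,\bt,\mu,\nu,v,V)$ by $(\cP^c,1-\bt,1-\mu,1-\nu,\tau-v,\tau-V)$.

\emph{Step 3: the upper bound.} Take $K_1=I\cap B$ and $K_0=I^*\cap B^*$. Now $V=v$ on the support of $L\om$, so the first term on the right of \eqref{split} is $\bigO(r)$. The other two are at most $\int_{\cP\setminus K_1}\mu$ and $\int_{\cP^c\setminus K_0}(1-\mu)$. By Lemma~\ref{l:eq}(b), these are the integrals in \eqref{mub}. Hence $\int_\cP(\mu-\nu)\le\bigO(r)$.
\end{proof}

\subsection{A rational interpolant of the weight}

Call the integer points of $\T$ \emph{nodes}. Put
\[
\kappa=e^{2\tau}>1,\qquad P_1=P,\quad P_2=P^c,\qquad w_1=1,\quad w_2=-\kappa,
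\]
and let $w(x)=w_k$ for $x\in P_k$. For a combination $g$ of $q$ consecutive exponentials $Z^j$, consider the form
\[
H(g)=\sum_{x\text{ node}}w(x)\,|g(x)|^2 .
\]
By Parseval's identity its matrix is unitarily equivalent to $(1+\kappa)A^*A-\kappa N$. So $H$ has exactly $n(\tau)$ positive eigenvalues.

\begin{lem}\label{l:fh}
For all but finitely many $\kappa$ there are polynomials $\tilde f$ and $\tilde h$, of exact degrees $q$ and $N-q$ and nonzero at $0$, such that
\[
f(z)=e^{-i\pi qz/N}\tilde f(Z),\qquad h(z)=e^{-i\pi(N-q)z/N}\tilde h(Z)
\]
are real on $\R$ and satisfy
\begin{equation}\label{interp}
h(x)=(-1)^xw(x)f(x)\ne0\qquad\text{for all }x\in\Z .
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(Z)$ be the monic polynomial of degree $q$ that is orthogonal to $1,\dots,Z^{q-1}$ with respect to the weight $w$ on the nodes. Its coefficients are rational functions of $\kappa$, and $\Phi=Z^q$ at $\kappa=-1$. So, for all but finitely many $\kappa$, the polynomial $\Phi$ exists, vanishes at no node, and is not orthogonal to $Z^q$.

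For real $x$ put $f(x)=\re(e^{i\gamma}e^{-i\pi qx/N}\Phi(Z))$. For generic real $\gamma$, the function $f$ vanishes at no node, and $\tilde f$ has degree $q$ with $\tilde f(0)\neq0$. Also $\tilde f$ is orthogonal to $Z,\dots,Z^{q-1}$ but not to $Z^q$. Therefore $w\tilde f=Z^q\tilde h$ at the nodes, for a polynomial $\tilde h$ of degree at most $N-q$ with $\tilde h(0)\ne0$. This is \eqref{interp}. The function $h$ is real at $N>N-q$ points of $\T$, hence on all of $\R$. This in turn forces $\deg\tilde h=N-q$.
\end{proof}

Define
\[
\chi(z)=e^{i\pi z}\,\frac{h(z)}{f(z)}=Z^q\,\frac{\tilde h(Z)}{\tilde f(Z)} .
\]
This rational function has a zero of order exactly $q$ at the center, and it equals $w$ at the nodes. On $\T$ it is a real multiple of $e^{i\pi x}$. Two consequences will be used repeatedly:
\begin{align}
&\text{on $\T$, $\chi$ takes finite nonzero real values only at the nodes;}\label{fact1}\\
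&\text{at every node, $\im(\chi'/\chi)=\pi$, where $\chi'=d\chi/dz$.}\label{fact2}
\end{align}

A \emph{cell} is an interval between consecutive nodes. We call a cell \emph{regular} if both its ends lie in the same set $P_k$, and it contains exactly one zero of $fh$, counted with multiplicity. That zero is then called a \emph{regular zero in $P_k$}. Let $n_k$ be the number of regular zeros of $f$ in $P_k$, and put
\[
M(z)=\frac{f(z)h(z)}{\sin\pi z}.
\]

\begin{lem}\label{l:regular}
At most $3r$ cells, and at most $3r$ of the $N$ complex zeros of $fh$ in a period, are not regular. At a regular zero $t$ in $P_k$ we have $w_kM'(t)<0$. Moreover
\begin{equation}\label{counts}
n_1+n_2\ge q-3r,\qquad n_1\le n(\tau)\le n_1+3r .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{interp}, $M$ has residue $w(x)f(x)^2/\pi$ at the node $x$. So $w_kM$ runs from $+\infty$ to $-\infty$ across any cell with both ends in $P_k$. Each of these $N-2r$ cells therefore contains an odd number of zeros, and at most $r$ of them contain three or more. This proves all the claims except the last.

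For a regular zero $t$ of $f$, let $g_t(x)=f(x)/\sin(\pi(x-t)/N)$. Up to a common unimodular factor, these functions lie in the domain of $H$. The function $M$ is $N$-periodic and bounded as $\im z\to\pm\infty$. So the residues of
\[
\frac{M(z)}{\sin(\pi(z-t)/N)\,\sin(\pi(z-t')/N)}
\]
in a period sum to zero. It follows that $\sum_xw\,g_tg_{t'}$ vanishes for $t\ne t'$, and equals $-N^2M'(t)/\pi$ for $t=t'$. Hence $H$ has at least $n_1$ positive and at least $n_2$ negative eigenvalues, so that $n_1\le n(\tau)\le q-n_2$.
\end{proof}

In the next lemma $\T$ is traversed in the positive direction. Zeros and poles on $\T$ are bypassed on the side of the disk, along semicircles whose radii tend to zero.

\begin{lem}\label{l:arg}
For $k=1,2$, a continuous branch of $\arg(1-\chi/w_k)$ along $\T$ has the form $b_k+2\pi s_k$. Here $|b_k|\le\pi$, and $s_k$ is a nondecreasing step function that jumps only at zeros of $f$, by at most their multiplicity. The jump is $0$ at a regular zero in $P_k$, and $1$ at any other regular zero of $f$.

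Consequently, $\chi=w_k$ has at most $q-n_k$ solutions in the open disk, counted with multiplicity.
\end{lem}

\begin{proof}
We have
\[
1-\frac{\chi}{w_k}=(1-e^{2\pi iz})\,\frac{1-im}{2},\qquad m:=\frac{M}{w_kf^2}-\cot\pi z .
\]
The first factor has nonnegative real part in the disk. The function $m$ is real on $\T$, so $1-im$ lies in the right half-plane away from the poles of $m$. Let $b_k$ be the sum of the principal arguments of the two factors.

On passing a pole of $m$ of order $d$, the continuous argument of $1-im$ increases by $d\pi$, while the principal argument changes by at most $\pi$. So $s_k$ jumps by an integer between $0$ and $d$. At a simple pole the jump is $0$ if the residue is negative, and $1$ if it is positive.

The poles of $m$ lie at zeros of $f$ and at the nodes outside $P_k$. At such a node the residue is $(w(x)/w_k-1)/\pi<0$. At a regular zero $t$ of $f$ it is $M'(t)/(w_kf'(t)^2)$, whose sign is given by Lemma~\ref{l:regular}. This proves the claims about $s_k$.

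By the argument principle, the number of solutions in the open disk is the number of poles of $\chi$ there plus the total jump of $s_k$. Each zero of $f$ contributes at most its multiplicity to this sum, and the $n_k$ regular zeros in $P_k$ contribute nothing.
\end{proof}

\subsection{Cutting the disk}

The following lemma is the core of the proof.

\begin{lem}\label{l:cut}
There is a set $I_0$, consisting of at most one closed interval within the span of each run of $P$, with the following properties. Only $\bigO(r)$ regular zeros of $f$ lie in $\cP\setminus I_0$. The function
\[
\Lambda=\begin{cases}\log|1-\chi|&\text{on }I_0,\\ \log|1+\chi/\kappa|&\text{on }\T\setminus I_0\end{cases}
\]
satisfies $\int\Lambda\,L\om=\bigO(\|\om\|)$ for every real trigonometric polynomial $\om$.
\end{lem}

\begin{proof}
\emph{Rays.} For $k=1,2$, let $\Gamma_k$ be the segment from $0$ to $w_k$. By \eqref{fact1} its interior misses the closed set $\chi(\T)$. We add tiny detours so that its interior also misses the critical values of $\chi$.

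Each $\Gamma_k$ has $q$ lifts under $\chi$ that start at the center. We call them \emph{$k$-rays}. The $2q$ rays have disjoint interiors, and the two kinds alternate around the center. A $k$-ray ends either at a solution of $\chi=w_k$ in the open disk or at a node of $P_k$. By Lemma~\ref{l:arg}, at most $q-n_k$ of them end in the open disk. By \eqref{fact2}, no two end at the same node. So at least $n_k$ of the $k$-rays land at distinct nodes of $P_k$.

\emph{Sectors.} Consider two $k$-rays that land consecutively within one run of $P_k$. Together with the interval between their ends, called the \emph{base}, they bound a region that we call a \emph{$k$-sector}. The sectors are disjoint, and there are at least $n_k-r$ of type $k$.

A $1$-sector contains a $2$-ray. This ray cannot land, because the base has no node of $P_2$. So each $1$-sector contains a solution of $\chi=w_2$. Likewise each $2$-sector contains a solution of $\chi=w_1$. By Lemma~\ref{l:arg} and \eqref{counts}, the $1$-sectors therefore contain in total at most
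\begin{equation}\label{few}
(q-n_1)-(n_2-r)\le4r
\end{equation}
solutions of $\chi=w_1$. Call a $1$-sector \emph{good} if it contains none.

\emph{Cuts.} Put
\[
\psi=\frac{1-\chi}{1+\chi/\kappa}.
\]
Then $|\psi|=1$ exactly when $\chi$ lies on the circle $\cC$ whose diameter is $[0,\zeta_*]$, where $\zeta_*=2\kappa/(\kappa-1)>1$. This circle meets $\Gamma_1\cup\Gamma_2$ only at $0$.

In a good sector, lift the upper half of $\cC$ from the center, making any choice at critical points. The lift cannot cross the rays that bound the sector. We claim that it reaches the base. If not, it ends at an interior point where $\chi=\zeta_*$, and we continue by lifting the real segment from $\zeta_*$ down to $1$. By \eqref{fact1}, this continuation stays inside the sector until its end, where $\chi=1$. The end is not an interior point, because the sector is good. Nor is it a node. Indeed, near a node $x\in P$ the preimage of $1+\delta$ is $x+\delta/\chi'(x)+\bigO_\chi(\delta^2)$, and by \eqref{fact2} this lies outside the disk for small $\delta>0$. The claim follows.

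Each good sector thus contains a \emph{cut}: a piecewise analytic arc from the center to the base, on which $|\psi|=1$ and $\arg\psi$ has total variation at most $\pi$.

For each run of $P$ with at least two good sectors, take a cut in the first and a cut in the last of them. Let $I_0$ be the union of the intervals between these pairs of cuts, and let $D$ be the union of the regions that they enclose. By \eqref{few}, $D$ contains at most $4r$ zeros of $1-\chi$. All but at most $4r+2r$ of the $1$-sectors lie in $D$, and each contains a zero of $1+\chi/\kappa$. So the number of zeros of $1+\chi/\kappa$ in the open disk outside $D$ is at most
\[
(q-n_2)-(n_1-7r)\le10r .
\]
By Lemma~\ref{l:regular}, $\chi$ has at most $3r$ poles in the open disk.

\emph{Green's formula.} Extend $\Lambda$ to the disk as $\log|1-\chi|$ in $D$ and as $\log|1+\chi/\kappa|$ outside $D$. The two expressions agree on the cuts. Hence $\Delta\Lambda$ consists of $\bigO(r)$ point masses of size $2\pi$, together with the measures $\pm\,d\arg\psi$ on at most $2r$ cuts. Its total variation in the open disk is $\bigO(r)$.

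Apply Green's formula to $\Lambda$ and $\om$, bypassing the singularities on $\T$ as in Lemma~\ref{l:arg}. By the Cauchy--Riemann equations,
\[
\int_\T\Lambda\,L\om=\int_{I_0}\om\,d\arg\Bigl(1-\frac{\chi}{w_1}\Bigr)+\int_{\T\setminus I_0}\om\,d\arg\Bigl(1-\frac{\chi}{w_2}\Bigr)+\bigO(r\max|\om|).
\]
Insert Lemma~\ref{l:arg}, and integrate the bounded terms $b_k$ by parts on each of the $\bigO(r)$ intervals. This gives
\[
\int_\T\Lambda\,L\om=2\pi\int_{I_0}\om\,ds_1+2\pi\int_{\T\setminus I_0}\om\,ds_2+\bigO(\|\om\|).
\]
Taking $\om=1$ shows that the positive measures $ds_1$ on $I_0$ and $ds_2$ on $\T\setminus I_0$ have total mass $\bigO(r)$. Both assertions follow, since $s_2$ jumps by $1$ at every regular zero of $f$ in $\cP$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:approx}}

The conclusions of Lemma~\ref{l:fh} are preserved by the particle--hole substitution
\[
(P,\ q,\ w,\ f,\ h)\ \longmapsto\ (P^c,\ N-q,\ w_2/w,\ h/w_2,\ f).
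\]
Note that the new weight $w_2/w$ equals $1$ on $P^c$ and $-\kappa$ on $P$. The substitution replaces $\chi$ by a function $\chi^*$ which equals $-\kappa/\overline\chi$ on $\T$. Applying Lemma~\ref{l:cut} to the new data gives a set $I_0^*\subset\cP^c$ and a function $\Lambda^*$. Only $\bigO(r)$ regular zeros of $h$ lie in $\cP^c\setminus I_0^*$. On $\T$ we have
\begin{equation}\label{dual}
|1-\chi^*|=\frac{\kappa\,|1+\chi/\kappa|}{|\chi|},\qquad |1+\chi^*/\kappa|=\frac{|1-\chi|}{|\chi|}.
\end{equation}
Define
\[
V_0=\tau-\tfrac12\bigl(\log|\chi|-\Lambda+\Lambda^*\bigr).
\]
By \eqref{dual}, we have $V_0=\tau$ on $I_0$, $V_0=0$ on $I_0^*$, and $V_0=\tau-\frac12\log|\psi|$ elsewhere.

Let $s=|\sin\pi x|$. Since $\chi$ is a real multiple of $e^{i\pi x}$, we have $|1-\chi|\ge s$. Also $|1+\chi/\kappa|\le2+|1-\chi|$, so $|\psi|\ge s/3$. The same argument for $\chi^*$, together with \eqref{dual}, gives $\kappa/|\psi|\ge s/3$. Therefore
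\begin{equation}\label{crude}
-\tfrac12\log(3/s)\le V_0\le\tau+\tfrac12\log(3/s)\qquad\text{on }\T .
\end{equation}

Let $\nu$ be the indicator function of the regular cells that contain a zero of $f$, and let $\om_0$ be the mean of $\om$ over $\T$. For $\im\zeta\ge0$,
\[
\int\log\bigl|\sin(\pi(x-\zeta)/N)\bigr|\,L\om(x)\,dx=\pi\bigl(\om_0-\om(\zeta)\bigr),
\]
and the left side is unchanged when $\zeta$ is conjugated. Sum this over the zeros of $h$, and subtract the sum over the zeros of $f$. The irregular zeros and cells contribute $\bigO(r\max|\om|)$. At a regular zero, $\om(\zeta)$ differs from the integral of $\om$ over the cell by at most the variation of $\om$ on that cell. Hence
\begin{align*}
\int\log|\chi|\,L\om&=\pi(N-2q)\om_0+\pi\int\nu\om-\pi\int(1-\nu)\om+\bigO(\|\om\|)\\
&=2\pi\int(\nu-\bt)\,\om+\bigO(\|\om\|).
\end{align*}
Together with Lemma~\ref{l:cut} for $\Lambda$ and $\Lambda^*$, this proves (d) for $V_0$.

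Finally, let $V(x)$ be the mean of $V_0$ over $[x-\frac12,x+\frac12]$. Obtain $I$ and $I^*$ from $I_0$ and $I_0^*$ by shortening each interval by $\frac12$ at both ends, dropping those of length at most $1$. Averaging $\om$ in the same way does not increase $\|\om\|$, and it changes $\om$ by at most $\int|\om'|$ in $L^1$. So (d) holds for $V$. Part (c) follows from \eqref{crude}, because $\frac12\log(3/s)$ has mean $\frac12\log6<1$. Part (a) is \eqref{counts}. Part (b) follows from Lemmas~\ref{l:regular} and~\ref{l:cut}. \qed

\section{Proof of the consequences (Theorems~\ref{t:contig} and~\ref{t:extremal}, Corollary~\ref{c:prolate})}\label{s:cons}

\begin{proof}[Proof of Theorem~\ref{t:contig}]
Use the variable $\theta=2\pi z/N$, and translate so that $\cP$ is the interval $|\theta|\le a$. Put
\[
G(\theta)=\cos b+\frac{E}{\cos\theta-\cos a}.
\]
For $E=0$ the claim is clear, with $\mu=\bt$. Otherwise $G$ is real in the upper half-plane only on the lines $\re\theta\in\pi\Z$. The bounds $E_-\le E\le E_+$ say exactly that $|G|<1$ on these lines. So $\xi=\arccos G$ is analytic in the disk, has $0<\re\xi<\pi$, and equals $b$ at the center.

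It follows that the boundary function $\mu=\re\xi/\pi$ is an admissible density. It equals $0$ where $G\ge1$, equals $1$ where $G\le-1$, and equals $\pi^{-1}\arccos G$ elsewhere. In particular $\int_\cP\mu=NR(E)$. Moreover
\[
\xi(z)=\frac{i\pi}{N}\int_\T\cot\frac{\pi(z-t)}{N}\,\mu(t)\,dt,
\]
because both sides have the same real part and the same value at the center. Hence $(\ell*\mu)'=\im\xi$ on $\T$.

Let $E>0$. Then $\im G>0$ in the half-strip above $0<\theta<\pi$. So on this interval
\[
\im\xi=-\arccosh\max\{1,|G|\}.
\]
As $\theta$ goes from $0$ to $\pi$, we pass through four intervals, of which the first or last may be a point. In the first $|G|\le1$. In the second $G>1$, and it ends at $\theta=a$. In the third $G<-1$, and in the fourth $|G|\le1$. The even function $\ell*\mu$ is constant on the first and the fourth, and decreases by $NT(E)$ across the middle two. So \eqref{var} holds with $\tau=NT(E)$, and $\mu$ is the equilibrium density.

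The case $E<0$ follows by exchanging $\cP$ and $\cP^c$. At $E=E_\pm$, the monotone function $\cN$ takes the extreme values that the constraints allow, so it is constant beyond.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:extremal}]
Let $\cP^\#$ be the interval of length $p$ centered at $0$, and let $\mu^\#$, $v^\#$, $\cN^\#$ be the corresponding objects. By Theorem~\ref{t:main}, complementation and monotonicity, it suffices to prove that $\cN(\tau)\le\cN^\#(\tau)$ for $0<\tau\le NT(E_+)$. In this range $v^\#$ is symmetric decreasing, by the previous proof.

Let $\om$ be the condenser potential for $K_1=B$ and $K_0=B^*$. By Lemma~\ref{l:eq},
\[
\cN(\tau)=\int\om\mu-\int_{\cP^c}\om=\bt\int\om-\frac\tau\pi\capa-\int_{\cP^c}\om .
\]
Let $\om^\#$ be the symmetric decreasing rearrangement of $\om$. Since $0\le\om^\#\le1$ and $0\le\mu^\#\le1$,
\[
\cN^\#(\tau)\ge\int\om^\#\mu^\#-\int_{\T\setminus\cP^\#}\om^\#\ \ge\ \bt\int\om-\frac1\pi\int\om^\#Lv^\#-\int_{\cP^c}\om .
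\]
It remains to show that $\int\om^\#Lv^\#\le\tau\capa$.

Choose a rearrangement $u$ of $v^\#$ that is ordered like $\om$, so that $\int u\,\om=\int v^\#\om^\#$. The Poisson kernel $\Pi_y$ is symmetric decreasing. The Riesz rearrangement inequality on the circle \cite{baernstein} therefore gives $\int u\,(\Pi_y*\om)\le\int v^\#(\Pi_y*\om^\#)$. Subtract this from the preceding equality, divide by $y$, and let $y\to0$. We obtain
\[
\int\om^\#Lv^\#\le\int u\,L\om\le\tau\capa,
\]
where the last step uses $0\le u\le\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:prolate}]
Take $P=\{x:x/N\in S\}$ and let $N\to\infty$. Then $A^*A/N$ tends to the prolate matrix, up to transposition. After rescaling $\T$ to $\R/\Z$, the constraint on the density becomes $\mu\le N$.

The rescaled minimizers have bounded logarithmic energy. So any weak limit has finite energy and no atoms, and the masses on $S$ converge along with the measures. Conversely, any measure of finite energy is approximated in energy by its mollifications, and these are admissible for large $N$. By lower semicontinuity and strict convexity, the minimizers therefore converge to the unique unconstrained minimizer, which depends continuously on $\tau$. Theorem~\ref{t:main} passes to the limit whenever the threshold is not an eigenvalue, and then for all $\tau$ by monotonicity.
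\end{proof}

\section{Discussion}\label{s:disc}

\subsection{The middle and the end of the spectrum}

Let $A$ be contiguous, with $\al$ and $\bt$ fixed. As $E\to0$,
\[
T(E)\sim\frac{E}{2\sin a\sin b},\qquad R(E)-\al\bt\sim-\frac{E\log(1/|E|)}{\pi^2\sin a\sin b}.
\]
Hence $\cN(\tau)-pq/N\sim-(2\tau/\pi^2)\log(N/|\tau|)$ as $\tau/N\to0$. For fixed $\tau$ this is the second term of Landau and Widom \cite{landauwidom}. At the exponential scale, Theorem~\ref{t:contig} shows that, for $E_-<E<E_+$,
\begin{equation}\label{rate}
\frac1N\log\frac{\sigma_j}{\sqrt{N-\sigma_j^2}}\to T(E)\qquad\text{whenever}\qquad\frac jN\to R(E).
\end{equation}

A count with bounded error gives no lower bound on the last few singular values. At the exponential scale, such a bound comes from Lagrange interpolation, as in \cite{shah}. Let $q\le p$ and $\tau=NT(E_-)$. Then $\mu$ vanishes off $\cP$, and $\ell*\mu$ oscillates by $|\tau|$. By rounding the cumulative mass, choose $q$ nodes of $P$ whose number in any interval is within $3$ of the mass of $\mu$ there. Summation by parts shows that the Lagrange basis polynomials for these nodes are at most $N^{\bigO(1)}e^{|\tau|}$ at every node. Thus $\sigma_q\ge N^{-\bigO(1)}e^{\tau}$.

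Combining this with \eqref{rate} as $E\to E_-$, we find that the growth rate of $\cond(A)$ asked for in \cite{barnett} is the endpoint $-T(E_-)$ of our curve. At $\al=\bt=\frac12$ it equals $2/\pi$ times Catalan's constant, in agreement with \cite{shah}.

\subsection{Conclusions and open problems}

For every Fourier submatrix with consecutive columns, one convex minimization problem gives the number of singular values above any threshold, with an error proportional to the number of runs of rows. For contiguous submatrices the problem has an explicit solution, and this solution is extremal among all row sets of the same size.

The constant $C$ is effective, but we have not optimized it, and the value given by the proof is large. The best constant for $r=1$ would be of practical interest. A proof of a sharp value may need to use the commuting tridiagonal matrix of \cite{grunbaum}.

Our argument needs one of the two index sets to be an interval, since this is what produces a scalar rational interpolant. We do not know what replaces \eqref{energy} when both rows and columns have several runs, or for two- and three-dimensional index sets that are not Cartesian products.

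\end{document}
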